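# Object-of-Interest Inpainting with Occluder-Independent Error Bounds

Claude

*Autonomous unpublished manuscript*

## Abstract

Object-first inpainting aims to restore a target without interference from the rest of the scene. The error bound proposed for Specific Object-of-Interest Imaging (SIOI) depends on the whole scene and does not cover occlusion. We give a polynomial-time front end whose error bound involves only the atoms and noise that reach the unoccluded part of the target region. The scene is locally sparse in a dictionary of shifted Gaussian filters with $m$ pixels each, and up to $m/\mathrm{polylog}$ atoms may be active in every $m$-pixel tile. Without a mask, the method tolerates an arbitrarily bright, spatially coherent occluder covering any fixed fraction below one half of each target atom. With a mask, it tolerates any shape and any fixed positive visible fraction. Recovery is exact for noiseless sparse scenes. We show that the fraction one half is optimal, that the sparsity is optimal up to logarithmic factors, and that no linear filter can give such a bound. The results are theoretical, and no experiments are reported.

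## 1. Introduction

Inpainting restores image content that has been hidden or damaged. Often only one object matters, and the remainder of the picture is a nuisance.

Wu et al. [1] built SIOI on this observation. They write a scene $k$ as a sum of objects that are sparse in a dictionary, and they extract the target $k_0$ before inpainting. Their theoretical statement, Eq. (13) of [1], is given without proof. It asserts that under sparsity, restricted isometry and bounded noise, a linear filter $\phi$ satisfies

$$\|\phi k-k_0\|_2\le C_1\sigma_s(k)+C_2\epsilon, \tag{1}$$

where $\sigma_s$ is the best $s$-term approximation error and $\epsilon$ bounds the noise. We read their $\hat k_0$ as the true target.

This falls short of the object-first goal in two ways. Both terms in (1) are global, so distant clutter weakens the guarantee. Occlusion is also absent, although the experiments in [1] hide about 40% of the object.

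Deleting the hidden pixels does not immediately solve the problem. An atom cut by the edge of the occluder may leave only a few pixels in view. Its coefficient cannot be recovered, it can be arbitrarily large, and it overlaps the atoms we want.

Our approach is to let the edge move. We decode many small windows. For any sparse scene, few windows cut the active atoms badly, and a median discards those that do. The contributions are:

1. A mask-free error bound for coherent occluders up to the optimal fraction $1/2$, together with scattered outliers (Theorem 1, Corollary 1).
2. An error bound for known masks of arbitrary shape. One visible rectangle of $s\cdot\mathrm{polylog}$ pixels inside an atom suffices to recover it (Theorem 2).
3. Impossibility results for linear filters, denser scenes and larger occluders (Proposition 1).

**Table 1.** Comparison of guarantees.

| Work | Atoms | Sparsity | Corruption covered |
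|---|---|---|---|
| SIOI [1] | restricted isometry | global | none |
| Papyan et al. [2] | local, incoherent | order $\sqrt m$ locally | none |
| $\ell_1$ regression [5, 6] | dense Gaussian | global | fraction below $0.239$, any shape |
| Zhang et al. [7] | partial random circulant | global | fraction $1/\mathrm{polylog}$, any shape |
| **Theorem 1** | local, Gaussian | $m/\mathrm{polylog}$ locally | unknown, coherent, fraction below $1/2$ |
| **Theorem 2** | local, Gaussian | $m/\mathrm{polylog}$ locally | known, any shape, any fixed fraction below $1$ |

## 2. Related Works

### 2.1 Sparse recovery from corrupted data

Studer et al. [3] treat missing and corrupted entries under coherence conditions, which restrict the global numbers of atoms and errors. Dense Gaussian matrices tolerate a constant fraction of errors [4], and $\ell_1$ regression has threshold about $0.239$ [5, 6]. King et al. [8] analyze wavelet and shearlet inpainting across a strip.

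The technically closest work is Zhang et al. [7]. They extend the chaos method of Krahmer, Mendelson and Rauhut [9] to partial random circulant matrices with sparse corruptions. In [4–7] every atom spreads over all measurements, so barely visible atoms do not arise.

### 2.2 Convolutional image models

Papyan, Sulam and Elad [2] introduced local sparsity for convolutional dictionaries. They proved recovery from complete images with order $\sqrt m$ active atoms per neighborhood. The model is used for inpainting in practice [10]. We know of no earlier guarantee for it that covers a constant occluded fraction at nearly linear local sparsity.

### 2.3 Object-first and voting strategies

The object-first formulation is from [1]. Wright et al. [11] used block partitioning and voting against contiguous occlusion in face recognition. Our local program is a square-root Lasso [12], and our weights resemble the weighted sparsity of Rauhut and Ward [13]. The splitting in Lemma 2 follows [7]. The new ingredients are the overlap-weighted window analysis, the averaging of inverse overlaps over windows, and the construction of windows for an arbitrary mask.

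## 3. Proposed Methodology

### 3.1 Scene model

Pixels are points of $\mathbb Z^2$. Let $Q=\{0,\dots,b-1\}^2$ and $m=b^2$. Take $D\ge2$ filters $g_1,\dots,g_D$ supported on $Q$, with independent $N(0,1)$ entries. The atom $j=(u,c)$ and its footprint are

$$\psi_j(p)=b^{-1}g_c(p-u),\qquad F_j=u+Q .$$

The *tiles* are the translates of $Q$ by $b\mathbb Z^2$. An atom belongs to the tile containing $u$.

Put $n=4Dm$ and $L=C_0\log^2 n$, where $C_0$ is the absolute constant of Lemma 2. Neither depends on the image size. Below, $C$ and $c$ denote positive absolute constants.

The scene is $k=\Psi x=\sum_jx_j\psi_j$, with $x$ finitely supported. The user specifies a finite set $J$ of target atoms, for example one class of filters over a region of interest. Set

$$k_0=\sum_{j\in J}x_j\psi_j,\qquad \Omega=\bigcup_{j\in J}F_j .$$

Other objects may overlap the target additively. We observe

$$y(p)=k(p)+e(p)\qquad(p\notin O\cup B),$$

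and $y$ is **arbitrary** on $O\cup B$. Here $O$ is the occluder, together with any unmodeled background. The set $B$ consists of unknown scattered outliers, with $|B\cap F_j|\le\nu$ for all $j\in J$. We set $e=0$ on $O\cup B$.

Let $x^\circ$ be the restriction of $x$ to atoms whose footprints meet $\Omega\setminus O$, and let $x_T^\circ$ be its part in tile $T$. For an integer $s\ge1$, let $\sigma_T$ be the $\ell_1$ norm of $x_T^\circ$ after its $s$ largest entries are removed. Define

$$\sigma=\Big(\sum_T\sigma_T^2\Big)^{1/2},\qquad \epsilon=\|e|_\Omega\|_2 .$$

These are at most the global $s$-term $\ell_1$ error of $x$ and the global noise norm. They ignore the values on $O\cup B$, all fully hidden atoms, and all atoms that miss $\Omega$.

### 3.2 Object-of-interest inpainting system

A *window* is a nonempty subset $W$ of a rectangle $R$ with sides at most $b$. Each target atom $j$ is assigned a family $\mathcal R_j$ of rectangles inside $F_j$, each carrying one window.

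- **Unknown mask.** $\mathcal R_j$ consists of all $r\times r$ squares in $F_j$, and $W=R$.
- **Known mask.** With $V=\mathbb Z^2\setminus O$, we take $W=V\cap R$. The family is constructed in Section 4.4.

**Stage I: local imaging.** On each window, minimize the loss (2) below. This gives coefficients $z^R$.

**Stage II: pooling and inpainting.** Output

$$\hat x_j=\operatorname{median}\{z_j^R:R\in\mathcal R_j\},\qquad \hat k_0=\sum_{j\in J}\hat x_j\psi_j .$$

### 3.3 Loss function

For a window $W$, define

$$o_j=|F_j\cap W|,\qquad d_p=\min\{o_j:p\in F_j\}\quad(p\in W).$$

At most $n$ atoms meet $W$. Let $A$ be the matrix whose columns are $b\psi_j|_W$ for these atoms. Write

$$\|h\|_W^2=\sum_jo_jh_j^2,\qquad \|f\|_\omega=\sum_{p\in W}|f_p|/\sqrt{d_p}.$$

Stage I solves

$$\min_{z,f}\ \big\|b\,y|_W-Az-f\big\|_2+2L\big(\|z\|_1+\|f\|_\omega\big). \tag{2}$$

This is a second-order cone program of size polynomial in $n$. It does not use the noise level. At most $|\Omega|$ programs are needed for an unknown mask, and at most $m|\Omega|$ for a known mask.

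### 3.4 Error bounds

Write $\mathrm{Err}=\|\hat x_J-x_J\|_2+\|\hat k_0-k_0\|_2$. The second term includes the hidden pixels of the target.

**Theorem 1 (unknown mask).** Let $0<\gamma\le1/2$ and $r\le b/2$, with

$$r^2\ge C\gamma^{-1}s\log^4n,\qquad m\ge C\gamma^{-1}(s+\nu)\log^6n .$$

With probability at least $1-6e^{-\log^4n}$ over the filters, the following holds simultaneously for all $x,e,O,B,J$. If, for each $j\in J$, a fraction at least $1/2+\gamma$ of the $r\times r$ squares in $F_j$ avoid $O$, then

$$\mathrm{Err}\le\frac C\gamma\Big(\frac\sigma{\sqrt s}+\epsilon\Big).$$

**Corollary 1.** Let $0\le\eta<1/2$ and $\gamma=(1/2-\eta)/2$. Suppose each $O\cap F_j$, $j\in J$, is covered by $q\ge1$ rectangles of total area at most $\eta m$. If $s+\nu\le c\gamma^3m/(q^2\log^6n)$, the bound of Theorem 1 holds with $r=\lfloor\gamma b/(4q)\rfloor$.

Taking $\eta=0.4$ gives the occlusion level used in [1], here measured in each footprint.

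**Theorem 2 (known mask).** Fix a finite visible set $V$, a number $0<\beta\le1$, and integers $1\le b_1,b_2\le b$. Suppose $a=b_1b_2$ satisfies

$$a\ge C\beta^{-6}(s+\nu)\log^6n .$$

With probability at least $1-3(m|V|+1)e^{-\log^4n}$, the following holds simultaneously for all $x,e,B,J$. If each $F_j$, $j\in J$, contains a $b_1\times b_2$ rectangle $F_j'$ with $|V\cap F_j'|\ge\beta a$, then

$$\mathrm{Err}\le C\beta^{-7}\sqrt{\frac ma}\,\Big(\frac\sigma{\sqrt s}+\epsilon\Big).$$

With $a=m$, the only condition on the mask is its visible fraction in each footprint. With $\beta=1$ and $\nu=0$, one visible rectangle of $Cs\log^6n$ pixels suffices.

## 4. Theoretical Validation

### 4.1 Preliminary validation on one window

Matrix norms without a subscript are operator norms, and $\mathcal N$ denotes covering numbers in that norm. Besides Dudley's inequality and Gaussian concentration, we use two published results.

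**Chaos bound** [9, Theorem 3.1]. Let $g$ be a standard Gaussian vector. Let $\mathcal A$ be a set of matrices with Frobenius radius at most $1$, operator radius at most $\rho$, and $\int_0^\infty\sqrt{\log\mathcal N(\mathcal A,u)}\,du\le G$. For $t>0$,

$$\sup_{M\in\mathcal A}\Big|\|Mg\|_2^2-\|M\|_F^2\Big|\le C(G^2+G+\rho)+t$$

except with probability $2\exp\big(-c\min\{t^2/(\rho^2(G+1)^2),\,t/\rho^2\}\big)$.

**Matrix Rademacher bound** [14, Theorem 4.1.1]. If $Z_1,\dots,Z_N$ are fixed matrices of norm at most $1$ with at most $n$ rows and columns, and $\xi_l$ are independent random signs, then $\mathbb E\|\sum_l\xi_lZ_l\|\le\sqrt{2N\log(2n)}$.

**Lemma 1.** Take at most $n$ matrices of norm at most $1$, with at most $n$ rows and columns. Every subset $\mathcal B$ of their absolutely convex hull satisfies

$$\int_0^\infty\sqrt{\log\mathcal N(\mathcal B,u)}\,du\le C\log^2n .$$

*Proof.* It suffices to treat the hull itself, and we use Maurey's sampling argument. A point of the hull is the mean of a random matrix that equals zero or a signed generator. By symmetrization and the Rademacher bound, the average of $N$ independent copies has expected distance at most $2\sqrt{2\log(2n)/N}$ from that point. There are at most $(2n+1)^N$ such averages. Hence $\log\mathcal N(u)\le Cu^{-2}\log^2n$ for $u\le1$.

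The volume bound gives $\log\mathcal N(u)\le n\log(3/u)$. Integrate this over $(0,n^{-1/2})$ and the first estimate over $(n^{-1/2},1)$. For $u>1$ one ball suffices. ∎

**Lemma 2.** If $C_0$ is large enough, then for each fixed window, with probability at least $1-3e^{-\log^4n}$, all $h$ and $f$ satisfy

$$\|Ah+f\|_2\ge\tfrac12\big(\|h\|_W^2+\|f\|_2^2\big)^{1/2}-L\big(\|h\|_1+\|f\|_\omega\big), \tag{3}$$

$$\|Ah\|_2\le2\|h\|_W+4L\|h\|_1. \tag{4}$$

We call such a window *regular*.

*Proof.* Put $\rho=1/(2L)$ and

$$\mathcal T=\{(h,f):\ \|h\|_W\le1,\ \|f\|_2\le1,\ \|h\|_1\le\rho,\ \|f\|_\omega\le\rho\}.$$

Let $g\in\mathbb R^{Dm}$ list the filter entries. Then $Ah=M_hg$ with $M_h=\sum_jh_jP_j$, where $P_j$ is a partial permutation matrix with $o_j$ ones. The $P_j$ have disjoint supports, so

$$\|M_h\|_F=\|h\|_W,\qquad\|M_h\|\le\|h\|_1 .$$

Apply the chaos bound with $t=1/8$ and, by Lemma 1, $G\le C\rho\log^2n\le C/C_0$. For large $C_0$, except with probability $2e^{-\log^4n}$,

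$$\big|\|Ah\|_2^2-\|h\|_W^2\big|\le1/4\quad\text{on }\mathcal T. \tag{5}$$

Next consider the Gaussian process $\langle f,Ah\rangle=\langle M_h^\top f,g\rangle$. Put $\tilde h_j=\sqrt{o_j}\,h_j$. Then $M_h^\top f=U_f\tilde h$, where $U_f=\sum_pf_pY_p$. The matrix $Y_p$ sends the coordinate $j=(u,c)$ with $p\in F_j$ to the filter coordinate $(c,p-u)$, with factor $o_j^{-1/2}$, and annihilates the others.

Distinct atoms go to distinct filter coordinates, so $\|Y_p\|=d_p^{-1/2}$. Thus on $\mathcal T$, the matrix $U_f$ lies in $\rho$ times the absolutely convex hull of the unit-norm matrices $\sqrt{d_p}\,Y_p$. The increments of the process obey

$$\|M_h^\top f-M_{h'}^\top f'\|_2\le\|M_h-M_{h'}\|+\|U_f-U_{f'}\| .$$

Taking products of covers, Lemma 1 and Dudley's inequality bound the expected supremum by $C\rho\log^2n$. The variance is at most $\rho^2$, and $\mathcal T$ is symmetric under $f\mapsto-f$. Gaussian concentration now gives, for large $C_0$ and except with probability $e^{-\log^4n}$,

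$$|\langle f,Ah\rangle|\le1/4\quad\text{on }\mathcal T. \tag{6}$$

To prove (3), normalize $\|h\|_W^2+\|f\|_2^2=1$. If $\|h\|_1+\|f\|_\omega>\rho$, the right side of (3) is negative. Otherwise $(h,f)\in\mathcal T$, and (5) and (6) give $\|Ah+f\|_2^2\ge1-\frac14-\frac12=\frac14$.

For (4), normalize $\max(\|h\|_W,\|h\|_1/\rho)=1$ and use (5). ∎

Let $S$ contain the $s$ largest entries of $x^\circ$ in each tile. Define the *load* of a window by

$$\Lambda(W)=\sum_{i\in S,\ o_i>0}\frac1{o_i}+\sum_{p\in B\cap W}\frac1{d_p}.$$

A window is *good* if it is regular, lies in $\Omega\setminus O$, and has $\Lambda(W)\le1/(256L^2)$. Its rectangle is then also called good. Goodness does not depend on the sizes of the entries in $S$ or of the outliers.

**Lemma 3.** Let $W\subset R$ be good and let $(z^R,f)$ minimize (2). On the atoms meeting $W$, put $h^R=z^R-x$, and let $\sigma_R$ be the $\ell_1$ norm of $x$ over those outside $S$. Then

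$$\|h^R\|_W+4L\|h^R\|_1\le E_R:=8b\|e|_W\|_2+16L\sigma_R .$$

*Proof.* Write $b\,y|_W=Ax+f^*+b\,e|_W$, with $f^*$ supported on $B\cap W$. Put

$$h=h^R,\quad v=f-f^*,\quad N=(\|h\|_W^2+\|v\|_2^2)^{1/2},\quad \epsilon_W=b\|e|_W\|_2 .$$

Split $\|h\|_1+\|v\|_\omega=\alpha+\alpha'$, where $\alpha$ collects the coordinates in $S$ and $B$. By Cauchy–Schwarz, $\alpha\le\sqrt{\Lambda(W)}\,N\le N/(16L)$.

The triangle inequality gives

$$\|z^R\|_1+\|f\|_\omega\ge\|x\|_1+\|f^*\|_\omega-\alpha+\alpha'-2\sigma_R,$$

where $x$ is restricted to the atoms meeting $W$. Comparing the loss at $(z^R,f)$ and $(x,f^*)$ therefore yields

$$\|Ah+v\|_2+2L\alpha'\le2\epsilon_W+2L\alpha+4L\sigma_R .$$

Inserting (3), we obtain

$$N/2+L(\alpha+\alpha')\le2\epsilon_W+4L\alpha+4L\sigma_R .$$

Use $4L\alpha\le N/4$ and multiply by four. ∎

If (2) is solved only to additive accuracy $\delta$, the same proof adds $4\delta$ to $E_R$.

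### 4.2 From windows to the whole object

Write $R\sim T$ if $R$ meets the footprint of an atom in tile $T$. These footprints fill a square of side $2b-1$. Each rectangle with sides at most $b$ is related to at most nine tiles.

**Lemma 4.** Suppose the full $b\times b$ window is regular. For every $j\in J$, suppose $|\mathcal R_j|\ge K$ and a fraction at least $1/2+\gamma$ of $\mathcal R_j$ is good. Suppose also that, among the rectangles in $\bigcup_j\mathcal R_j$:

- every window has at least $w$ pixels;
- at most $K_1$ rectangles contain any given pixel;
- at most $K_2$ rectangles are related to any given tile.

Then

$$\mathrm{Err}^2\le C\Big(\frac1{\gamma Kw}+\frac{K_2}{\gamma^2K^2m}\Big)\big(mK_1\epsilon^2+K_2L^2\sigma^2\big). \tag{7}$$

*Proof.* Let $h=\hat x_J-x_J$. If $h_j\ge0$, at least half of the estimates $z_j^R$ are at least $\hat x_j$. At least $\gamma K$ of those come from good rectangles. The case $h_j\le0$ is symmetric. Hence

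$$|h_j|^t\le\frac1{\gamma K}\sum_{R\in\mathcal R_j\ \mathrm{good}}|h_j^R|^t\qquad(t=1,2). \tag{8}$$

Let $\mathcal E=\sum E_R^2$, summed over all good rectangles used. Since $\sigma_R\le\sum_{T\sim R}\sigma_T$, we have $\sigma_R^2\le9\sum_{T\sim R}\sigma_T^2$. Counting multiplicities gives

$$\mathcal E\le C\big(mK_1\epsilon^2+K_2L^2\sigma^2\big).$$

If $R\in\mathcal R_j$, then $o_j=|W|\ge w$. So (8) with $t=2$ and Lemma 3 give

$$\|h\|_2^2\le\mathcal E/(\gamma Kw).$$

Let $h_T$ be the part of $h$ in tile $T$. With $t=1$ we get $4L\|h_T\|_1\le(\gamma K)^{-1}\sum E_R$, summed over good $R\sim T$. By Cauchy–Schwarz,

$$L^2\sum_T\|h_T\|_1^2\le K_2\,\mathcal E/(\gamma K)^2 .$$

Finally, apply (4) on each tile of pixels. All such windows have the same matrix $A$, up to relabeling. Each is met by atoms from four tiles, and $\|\cdot\|_W\le b\|\cdot\|_2$. Summing gives

$$\|\Psi h\|_2^2\le C\Big(\|h\|_2^2+\frac{L^2}m\sum_T\|h_T\|_1^2\Big).$$

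Since $\Psi h=\hat k_0-k_0$, this proves (7). ∎

It remains to show that most windows have small load. For an integer interval $I=[t,t']$, set

$$\kappa_I(z)=\frac1{z-t+1}+\frac1{t'-z+1}\quad(z\in I),\qquad\kappa_I(z)=0\quad(z\notin I).$$

Also put $H=\sum_{\ell\le b}1/\ell$, so that $H\le\log n$.

**Lemma 5.** Let $W\subset R=I_1\times I_2$ be a window with $o_i\ge\lambda|F_i\cap R|$ for every atom $i$, where $\lambda>0$. Let $z_l,z_l'$ be the endpoints of $F_i$ in coordinate $l$. For $o_i>0$ and $p\in W$,

$$\frac1{o_i}\le\frac1\lambda\prod_{l=1}^2\Big(\frac1{|I_l|}+\kappa_{I_l}(z_l)+\kappa_{I_l}(z_l')\Big),\qquad \frac1{d_p}\le\frac1\lambda\prod_{l=1}^2\kappa_{I_l}(p_l).$$

*Proof.* Consider an interval of length $b$ that meets $I_l$. Since $|I_l|\le b$, the intersection is either all of $I_l$, or runs from an endpoint of that interval to an endpoint of $I_l$. This gives the first bound.

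If the interval contains $p_l$, the intersection contains the segment from $p_l$ to an endpoint of $I_l$. This gives the second. ∎

### 4.3 Unknown masks

*Proof of Theorem 1.* All $r\times r$ windows have the same matrix, up to relabeling. Two applications of Lemma 2 therefore make all of them, and the full $b\times b$ window, regular. This event does not involve the scene.

Fix $j\in J$ and choose $R$ uniformly from $\mathcal R_j$. Its two intervals are independent. A given point has a given distance from the left endpoint for at most one interval position, and likewise for the right endpoint. Thus

$$\mathbb E\,\kappa_{I_l}(z)\le\frac{2H}{b-r+1}\le\frac{4H}b .$$

At most $9s$ atoms of $S$ meet $F_j$. Lemma 5 with $\lambda=1$ gives

$$\mathbb E\,\Lambda\le9s\Big(\frac1r+\frac{8H}b\Big)^2+\frac{16\nu H^2}m\le\frac{18s}{r^2}+\frac{1152(s+\nu)H^2}m\le\frac\gamma{512L^2},$$

where the last step uses the hypotheses with $C$ large.

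By Markov's inequality, at most a fraction $\gamma/2$ of the squares have load above $1/(256L^2)$. So a fraction at least $1/2+\gamma/2$ is good. Apply Lemma 4 with $\gamma/2$ in place of $\gamma$ and

$$K=m/4,\qquad w=K_1=r^2,\qquad K_2=9m .$$

This yields $\mathrm{Err}^2\le C\gamma^{-2}(\epsilon^2+L^2\sigma^2/r^2)$. The claim follows because $L^2/r^2\le1/s$. ∎

*Proof of Corollary 1.* We may take the covering rectangles inside $F_j$. An $\ell_1\times\ell_2$ rectangle meets at most $(\ell_1+r)(\ell_2+r)\le\ell_1\ell_2+3br$ squares. So the number of squares meeting $O$ is at most

$$\eta m+3qbr\le(1/2-5\gamma/4)m .$$

There are $(b-r+1)^2\ge(1-\gamma/2)m$ squares in total, and $(1/2-\gamma)(1-\gamma/2)\ge1/2-5\gamma/4$. The visibility condition follows.

For small $c$ we have $r\ge\gamma b/(8q)$, and both size conditions of Theorem 1 hold. ∎

### 4.4 Known masks

For an irregular mask, a corner of a rectangle may hold almost no visible pixels. We therefore choose rectangles whose corners are well populated at every scale. Put

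$$\tau=\beta/16,\qquad\theta=\beta^4/128 .$$

Let $V_1$ consist of those $p\in V$ such that every horizontal segment of length $\ell\le b_1$ with endpoint $p$ contains at least $\tau\ell$ pixels of $V$. Call $p\in V_1$ an *anchor* if every vertical segment of length $\ell\le b_2$ with endpoint $p$ contains at least $\tau\ell$ pixels of $V_1$. Counting row by row gives:

> (A) An $\ell_1\times\ell_2$ rectangle with $\ell_l\le b_l$ and an anchor at one corner contains at least $\tau^2\ell_1\ell_2$ pixels of $V$.

Define $\mathcal R_j$ as the rectangles inside $F_j'$ whose four corners are anchors and whose sides satisfy $\ell_l\ge\theta b_l$. This family can be computed from the mask in polynomial time.

**Lemma 6.** $|\mathcal R_j|\ge\theta a^2$.

*Proof.* We first use a rising-sun covering argument. In one row of $F_j'$, take the leftmost visible pixel that fails the rightward test, and mark a segment witnessing the failure. Repeat with the first failing pixel beyond that segment.

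The marked segments are disjoint, cover all failing pixels in the row, and have total length at most $2b_1$. Each has visible density below $\tau$. So at most $2\tau b_1$ pixels of the row fail this test.

The same argument applies leftward, and to $V_1$ in the two vertical directions. At most $8\tau a=\beta a/2$ visible pixels of $F_j'$ are lost. Hence the anchors have density at least $\beta/2$ in $F_j'$.

Consider ordered choices of two columns and two rows, with repetition allowed. By two applications of Cauchy–Schwarz, at least $(\beta/2)^4a^2=8\theta a^2$ choices have anchors at all four crossings. At most $2\theta a^2$ choices give a horizontal side shorter than $\theta b_1$, and the same bound holds vertically. At least $4\theta a^2$ choices remain, and each rectangle arises from at most four of them. ∎

*Proof of Theorem 2.* At most $m|V|$ rectangles with sides at most $b$ have their top-left corner in $V$. By Lemma 2 and a union bound, all their windows and the full $b\times b$ window are regular with the stated probability.

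Let $R\in\mathcal R_j$. Every nonempty $F_i\cap R$ is a rectangle sharing a corner with $R$. By (A), Lemma 5 applies with $\lambda=\tau^2$. Also $|W|\ge\tau^2\theta^2a$.

Summing over all subintervals $I$ of an interval of length $b_l$ gives

$$\sum_I\frac1{|I|}\le b_lH,\qquad\sum_I\kappa_I(z)\le2b_lH .$$

Therefore

$$\sum_{R\in\mathcal R_j}\Lambda(V\cap R)\le\tau^{-2}(9s\cdot25+4\nu)\,aH^2 .$$

By Lemma 6, the average load over $\mathcal R_j$ is at most $C(s+\nu)H^2/(\beta^6a)$. The hypothesis on $a$ makes this at most $1/(1024L^2)$. Markov's inequality shows that at least three quarters of $\mathcal R_j$ are good.

At most $b_l^2$ intervals of length at most $b_l$ contain a given point. At most $3b\,b_l$ of them meet a given interval of length $2b-1$. We may therefore apply Lemma 4 with

$$\gamma=\tfrac14,\quad K=\theta a^2,\quad w=\tau^2\theta^2a,\quad K_1=a^2,\quad K_2=9ma .$$

It gives

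$$\mathrm{Err}^2\le C\beta^{-14}\,\frac ma\Big(\epsilon^2+\frac{L^2\sigma^2}a\Big).$$

The claim follows because $L^2/a\le1/s$. ∎

### 4.5 Necessity of the assumptions

Any bound of the form (1) forces exact recovery of noiseless sparse scenes. The next result limits when that is possible.

**Proposition 1.** Almost surely, the following hold.

1. For a suitable $J$, no linear map recovers $k_0$ from every scene consisting of one atom, even without occlusion.
2. For the same $J$, no method recovers $k_0$ from every scene with $m$ active atoms per tile.
3. If $b$ is even and the unknown occluder may be a rectangle covering half of $F_j$, no method always recovers $x_j$, even for $s=1$.
4. Fix a known mask and an atom $j$. If $D\ge s$ and $|V\cap F_j|<s$, no method recovers $x_j$ from every $s$-sparse scene.

*Proof.* Let $J=\{(u,1):u\in Q\}$. Convolution is commutative, so

$$\sum_{u\in Q}g_2(u)\psi_{(u,1)}=\sum_{u\in Q}g_1(u)\psi_{(u,2)}=b^{-1}g_1*g_2 .$$

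This image is nonzero, since a product of nonzero polynomials is nonzero. A linear map exact on single atoms must preserve the first sum and annihilate the second, which proves (1). The two sums are identical scenes with $m$ active atoms and different targets, which proves (2).

For (3), let $y$ equal $\psi_j$ on the left half of $F_j$ and zero elsewhere. It arises from $k=\psi_j$ with the right half occluded. It also arises from $k=0$ with the left half occluded.

For (4), take $s-1$ other atoms with footprint $F_j$. Their restrictions almost surely span $\mathbb R^{V\cap F_j}$. Some combination of them agrees with $\psi_j$ on $V$ and has $x_j=0$. ∎

## 5. Discussion

The theorems strengthen (1) in three respects. They cover occlusion, they allow $s$ atoms in every tile rather than in the whole scene, and they remove hidden and distant content from the error bound. When $\sigma=\epsilon=0$, the visible and hidden parts of the target are recovered exactly, whatever the occluder contains.

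Proposition 1 shows that the front end must be nonlinear and that the fraction $1/2$ in Corollary 1 cannot be increased. For fixed $\eta$ and $q$, the sparsity is optimal up to $\log^6n$. When $D\ge s$, so is the size of the visible rectangle in Theorem 2 with $\beta=1$ and $\nu=0$.

Several limitations remain:

- The filters are Gaussian. Trained filters inherit the results if the windows used satisfy (3) and (4), but we do not prove that they do.
- The constants and logarithmic factors make the results asymptotic in the filter size. We claim no improvement in the benchmark scores of [1].
- An unknown occluder must leave a majority of clean squares, apart from the scattered outliers in $B$.
- The powers of $\beta$ in Theorem 2 are probably not optimal.

## 6. Conclusion

For locally sparse scenes in Gaussian convolutional dictionaries, local convex decoding followed by median pooling recovers an occluded object with an error bound independent of the occluder. The guarantee reaches the optimal occlusion fraction for coherent unknown masks and applies to known masks of any shape. Extending it to learned filters and reducing the logarithmic losses remain open.
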